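# Quantum groups from Stokes matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the Stokes matrices of the quantum confluent hypergeometric equation satisfy the RLL relations, and so define representations of $U_q(\mathfrak{gl}_n)$. We give a short elementary proof. For purely imaginary parameters, the RLL relation is the limit of the statement that a flat connection has trivial holonomy around a large rectangle. One integration by parts justifies the limit. The identity theorem then gives all other parameters, including roots of unity.

## 1. Introduction

### 1.1. The theorem

Let $V=L(\lambda)$ be a finite-dimensional irreducible $\mathfrak{gl}_n$-module. Write $e_{ij}$ for the generators of $\mathfrak{gl}_n$ acting on $V$, and $E_{ij}$ for the matrix units acting on $\mathbb C^n$. We regard $X=\sum X_{ij}\otimes E_{ij}$ as an $n\times n$ matrix with entries in $\operatorname{End}V$. Put
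$$T=\sum_{i,j}e_{ij}\otimes E_{ij},\qquad D=\sum_i e_{ii}\otimes E_{ii}.$$
For $h\ne0$ and $u=\operatorname{diag}(u_1,\dots,u_n)$ with distinct complex entries, consider
$$\frac{dF}{dz}=h\Big(u+\frac Tz\Big)F.\tag{1}$$
Set $q=e^{\pi\mathrm ih}$, $q^X=e^{\pi\mathrm ihX}$ and $\kappa=q-q^{-1}$.

We recall the definition of the Stokes matrices from [X1]. Fix $\theta\in\mathbb R$ that is not an anti-Stokes direction. This means that the numbers $a_i=e^{\mathrm i\theta}hu_i$ have distinct imaginary parts. The choice of $\theta$ fixes the initial sector and the branch of $\log z$. The standing convention of [X1] on the order of the indices reads
$$\operatorname{Im}a_1>\dots>\operatorname{Im}a_n.\tag{2}$$

Let $h\notin\mathbb Q$ and $\varphi\in\{\theta,\theta+\pi\}$, and let $d<\varphi<d'$ be the neighbouring anti-Stokes directions. The canonical solution $F_\varphi$ is the unique solution $H(z)e^{huz}z^{hD}$ for which $H$ has an asymptotic expansion $1+H_1z^{-1}+\cdots$ in the sector $d-\frac\pi2<\arg z<d'+\frac\pi2$. The Stokes matrices are defined by
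$$F_{\theta+\pi}(z)=F_\theta(z)\,S_{h+}\,q^{D},\qquad F_\theta(ze^{-2\pi\mathrm i})=F_{\theta+\pi}(z)\,q^{-D}S_{h-}^{-1}.\tag{3}$$
For rational $h\neq0$ they are defined by continuity in $h$. We show in Section 2 that this extension exists.

On $V\otimes\mathbb C^n\otimes\mathbb C^n$, let $X^{(m)}$ denote $X$ acting on $V$ and the $m$-th copy of $\mathbb C^n$. The standard $R$-matrix acts on the two copies of $\mathbb C^n$:
$$R=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+\kappa\sum_{i<j}E_{ij}\otimes E_{ji}.$$

**Theorem (Xu [X1]).**

**(a)** *For every $h\ne0$ and $(\varepsilon,\varepsilon')\in\{(+,+),(+,-),(-,-)\}$,*
$$R\,S^{(1)}_{h\varepsilon}S^{(2)}_{h\varepsilon'}=S^{(2)}_{h\varepsilon'}S^{(1)}_{h\varepsilon}\,R.\tag{4}$$

**(b)** *For every $h\notin\mathbb Z$, the operators*
$$K_i=(S_{h+})_{ii}^{-1},\qquad e_i=\frac{(S_{h+})_{ii}^{-1}(S_{h+})_{i,i+1}}{q^{-1}-q},\qquad f_i=\frac{(S_{h-})_{i+1,i}(S_{h-})_{ii}^{-1}}{q-q^{-1}}$$
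*define a representation of $U_q(\mathfrak{gl}_n)$ on $V$, with $q^{h_i}\mapsto K_i$. That is:*

- **(R1)** *The $K_i$ commute, $K_ie_jK_i^{-1}=q^{\delta_{ij}-\delta_{i,j+1}}e_j$, and $K_if_jK_i^{-1}=q^{\delta_{i,j+1}-\delta_{ij}}f_j$.*
- **(R2)** $[e_i,f_j]=\delta_{ij}\,(K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1})/\kappa$.
- **(R3)** *$[e_i,e_j]=0$ for $|i-j|>1$, and $e_i^2e_j-(q+q^{-1})e_ie_je_i+e_je_i^2=0$ for $|i-j|=1$. The same relations hold for the $f_i$.*

For $h\notin\mathbb Q$, part (b) is the main theorem of [X1], Theorem 1.1. For rational $h$ it is Theorem 1.2 there. Integers are excluded from (b) only because the denominator $q-q^{-1}$ vanishes.

We have corrected some misprints. The printed statement in [X1] sends $q^{h_i}$ to $(S_{h+})_{ii}=q^{-e_{ii}}$, whereas (R1) requires the inverse, which is what the proof there uses. (Equivalently, the printed formulas hold verbatim with $q=e^{-\pi\mathrm ih}$.) Also, our $R$ is the printed one with its tensor factors exchanged, and in (4) each sign stays attached to its tensor factor.

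### 1.2. Earlier proofs

The theorem quantizes Boalch's result that the classical Stokes map is Poisson [B]. The proof in [X1] uses the two-variable Knizhnik–Zamolodchikov (KZ) system with an irregular singularity [FMTV]. It Borel-sums a formal solution of this system, constructs six canonical solutions, and factorizes them at $z_2/z_1=0,1,\infty$. The factorization takes a five-step appendix. It needs Borel–Laplace estimates uniform in $z_2/z_1$, and a proof that the moving anti-Stokes rays carry trivial Stokes factors. Rational $h$ needs a further argument with quantum minors.

The recent extensions to $\mathfrak{gl}(m|n)$ by Li, Wang and Xu [LWX], and to higher-order poles by Xu [X3], also construct, resum and factorize two-variable solutions.

When $h$ is a formal parameter, Toledano Laredo [TL] constructed the quantum group of any semisimple Lie algebra from a twist that kills the KZ associator. Toledano Laredo and Xu [TLX] identified its $R$-matrix with a Stokes matrix.

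The closest precursor of our argument is [X2], which treats the Yang–Baxter equation for the vector representation with $hu$ purely imaginary. It builds solutions in asymptotic zones by resummation and isomonodromy. It then reduces to two points by discarding the distant interactions, without an error estimate.

### 1.3. What is new

The theorem is Xu's; our contribution is the proof. **It constructs no formal or canonical solution of the two-variable system.** It therefore needs no Borel summation, isomonodromy, moving Stokes rays or factorization theorem. There are four steps.

1. The Stokes matrices are holomorphic in $(a,h)$, and weight conservation removes all resonances. So we may take $a$ and $h$ purely imaginary (Section 2).
2. The matrix $R$ is itself a Stokes matrix. This follows from a $2\times2$ trace, without special functions (Section 3).
3. Transport along the two halves of the boundary of a large rectangle converges to the two sides of (4) (Section 4).
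4. The entries of (4) give (R2) and (R3) (Section 5).

Step 3 replaces all the two-variable analysis in [X1]. The analytic tools are the Neumann series, Grönwall's inequality, Frobenius series and the identity theorem.

Several ingredients are borrowed. The flat connection is the one used in [X1], and imaginary exponents appear in [TL, X2]. Deforming a path to separate the collisions is the usual picture of factorized scattering; see [SYCPS] for its use in Landau–Zener models. Lemma 1 is a Levinson-type argument [L], and the substitution in Lemma 3 is that of Harris and Lutz [HL]. Step 4 is the easy direction of the comparison in [FRT, DF]. We prove what we need from these sources.

## 2. Stokes matrices as scattering matrices

Let $A=1\otimes\operatorname{diag}(a_1,\dots,a_n)$. We treat $a$ and $h\in\mathbb C$ as independent parameters in the equation
$$F'=\Big(A+\frac{hT}z\Big)F.\tag{5}$$

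Let $\mathcal A$ be the algebra of matrices commuting with all $J_k=e_{kk}\otimes1-1\otimes E_{kk}$. Thus $X\in\mathcal A$ means
$$[e_{kk},X_{ij}]=(\delta_{ki}-\delta_{kj})X_{ij}\quad\text{for all }i,j,k.\tag{6}$$
This algebra contains $A$, $T$ and $D$. Put $\Phi(z)=e^{Az}z^{hD}$, with the principal branch. For $C\in\mathcal A$,
$$(\Phi C\Phi^{-1})_{ij}=e^{(a_i-a_j)z}\,z^{he_{ii}}C_{ij}z^{-he_{jj}},\qquad(\Phi C\Phi^{-1})_{ii}=C_{ii}.\tag{7}$$
The second identity is the reason that no value of $h$ is exceptional.

**Lemma 1.** *Suppose the $\operatorname{Im}a_i$ are distinct. Then (5) has a unique $\mathcal A$-valued solution $F_{\rm out}=H\Phi$ on $|\arg z|<\pi$ such that $H\to1$ as $z\to\infty$ in $\operatorname{Re}z\ge0$. It is holomorphic in $(a,h)$.*

*Proof.* Two such solutions differ by a constant right factor $C\in\mathcal A$ with $\Phi C\Phi^{-1}\to1$ as $z\to\pm\mathrm i\infty$. By (7), $C=1$.

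For existence, let $X\in\mathcal A$ be the off-diagonal matrix with $[X,A]=h(T-D)$. The substitution $F=(1+X/z)M\Phi$ turns (5) into
$$(\Phi^{-1}M\Phi)'=\Phi^{-1}NM\Phi,$$
where $N(z)\in\mathcal A$ is rational and $O(z^{-2})$. So it suffices to solve $M=1-\mathcal IM$ on a half-plane $\operatorname{Re}z>\rho$, with $\rho\geq1$ large, where
$$(\mathcal IM)_{ij}(z)=\int_z^{z+\omega_{ij}\infty}e^{(a_i-a_j)(z-w)}\,(z/w)^{he_{ii}}\,(NM)_{ij}(w)\,(z/w)^{-he_{jj}}\,dw.$$
Here $\omega_{ii}=1$, and $\omega_{ij}=-\mathrm i\operatorname{sgn}\operatorname{Im}(a_i-a_j)$ for $i\ne j$.

Let $M$ be bounded, holomorphic and $\mathcal A$-valued. Write $w=z+\omega_{ij}t$, so that $|z/w|^{\pm1}\le1+t$.

- For $i\ne j$, the integrand is at most $c_1|z|^{-2}(1+t)^{c_1}e^{-c_2t}\|M\|_\infty$, with $c_2>0$.
- For $i=j$, the powers cancel by (6), and the integrand is at most $c_1(|z|^2+t^2)^{-1}\|M\|_\infty$.

Hence $\|\mathcal IM(z)\|\le c\|M\|_\infty/|z|$, with $c$ independent of $\rho$ and locally uniform in $(a,h)$. For $\rho>2c$, the series $M=\sum_{k\ge0}(-\mathcal I)^k1$ converges uniformly. Its sum is holomorphic in $(z,a,h)$ and equals $1+O(1/z)$.

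The linear equation (5) continues the solution to $|\arg z|<\pi$, holomorphically in the parameters. Finally, $H'=[A,H-1]+h(TH-HD)/z$. Grönwall's inequality on horizontal segments of bounded length therefore extends the limit $H\to1$ to the strip $0\le\operatorname{Re}z\le\rho$. ∎

Now assume (2). The function $F_{\rm in}(z;a)=F_{\rm out}(-z;-a)$ also solves (5). It equals $(1+o(1))e^{Az}(-z)^{hD}$ as $z\to\infty$ in $\operatorname{Re}z\le0$. Define $S_\pm\in\mathcal A$ by
$$F_{\rm in}=F_{\rm out}\,S_\pm\qquad\text{on }\pm\operatorname{Im}z>0.\tag{8}$$
These matrices are holomorphic in $(a,h)$.

On $\pm\operatorname{Im}z>0$ we have $(-z)^{hD}=z^{hD}q^{\mp D}$. So $\Phi S_\pm q^{\pm D}\Phi^{-1}\to1$ as $z\to\pm\mathrm i\infty$. By (2) and (7),
$$S_+\text{ is upper triangular},\qquad S_-\text{ is lower triangular},\qquad(S_\pm)_{ii}=q^{\mp e_{ii}}.\tag{9}$$

**Comparison with (3).** Let $h\notin\mathbb Q$. Conjugation by $e^{tJ_k}$ preserves the conditions defining the canonical solutions, so these solutions are $\mathcal A$-valued. The substitution $z=e^{\mathrm i\theta}w$ turns (1) into (5). Uniqueness in Lemma 1 gives
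$$F_\theta(z)=F_{\rm out}(w)\,e^{\mathrm i\theta hD},\qquad F_{\theta+\pi}(z)=F_{\rm in}(w)\,q^De^{\mathrm i\theta hD},$$
for $|\arg w|<\pi$ and $0<\arg w<2\pi$ respectively. Thus $S_{h\pm}=e^{-\mathrm i\theta hD}S_\pm e^{\mathrm i\theta hD}$. Since $2D=\sum_ke_{kk}^2\otimes1+1-\sum_kJ_k^2$, this says
$$(S_{h\pm})_{ij}=g^{-1}(S_\pm)_{ij}\,g,\qquad g=\exp\Big(\tfrac{\mathrm i\theta h}2\sum_ke_{kk}^2\Big)\in GL(V).$$
The right side is continuous in $h$, so it also gives the extension to rational $h\neq 0$.

Conjugating all entries by $g$ does not affect the theorem. **It remains to prove the theorem for $S_\pm$.**

## 3. The $R$-matrix

Let $P=\sum E_{ij}\otimes E_{ji}$ be the flip of $\mathbb C^n\otimes\mathbb C^n$. The equation
$$F'=\Big(\operatorname{diag}(a)\otimes1-\frac{hP}z\Big)F\tag{10}$$
is an instance of (5). The module is the second factor, with $e_{ij}$ acting as $-E_{ji}$.

**Lemma 2.** *The matrix $S_+$ of (10) is $R$.*

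*Proof.* Let $v_1,\dots,v_n$ be the standard basis. Here $\mathcal A$ preserves each line $\mathbb C\,v_i\otimes v_i$ and each plane with basis $v_i\otimes v_j,\ v_j\otimes v_i$, where $i<j$. By (9), $S_+$ equals $q$ on the lines. On such a plane,
$$S_+=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D=0.$$
We must show that $c=\kappa$.

After multiplying solutions by $e^{-(a_i+a_j)z/2}$, we may assume that $PAP=-A$ on the plane. Then $(\tau f)(z)=Pf(e^{-\pi\mathrm i}z)$ is an operator on the two-dimensional space of multivalued vector solutions.

The solution $PF_{\rm out}(-z)P$ has the asymptotics of $F_{\rm in}$, so it equals $F_{\rm in}$ by (7). Hence $\tau F_{\rm out}=F_{\rm out}S_+P$, and $\operatorname{tr}\tau=\operatorname{tr}(S_+P)=c$.

For $2h\notin\mathbb Z$, there is a Frobenius basis $z^{\mp h}(w_\pm+O(z))$ at $z=0$, with $Pw_\pm=\pm w_\pm$. These solutions are eigenvectors of $\tau$, with eigenvalues $q$ and $-q^{-1}$. So $c=q-q^{-1}$, and by continuity this holds for all $h$. ∎

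## 4. Proof of the RLL relations

The *transport* of $\Psi'=B\Psi$ across $[\alpha,\beta]$ is $\Psi(\beta)\Psi(\alpha)^{-1}$, where $\Psi$ is any fundamental solution. We need a dominated convergence lemma for oscillating coefficients.

**Lemma 3.** *Let $B_L$ be continuous matrix functions on compact intervals $I_L\supseteq[-L,L]$, converging to $B$ uniformly on bounded sets as $L\to\infty$. Suppose there are $C^1$ matrix functions $Q_L$ such that, for $|s|\ge1$ and uniformly in $L$,*
$$B_L=O(|s|^{-1}),\qquad Q_L=O(|s|^{-1}),\qquad B_L-Q_L'=O(s^{-2}).$$
*If the transport of $B$ across $[-\rho,\rho]$ tends to $S$ as $\rho\to\infty$, then the transport of $B_L$ across $I_L$ tends to $S$ as $L\to\infty$.*

*Proof.* Take $\rho$ so large that $\|Q_L\|\le\frac12$ for $|s|\ge\rho$. In that range, a solution of $\Psi'=B_L\Psi$ satisfies
$$\big((1-Q_L)\Psi\big)'=(B_L-Q_L'-Q_LB_L)\Psi=O(s^{-2})\,(1-Q_L)\Psi.$$
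By Grönwall's inequality, the transport of $B_L$ across each component of $I_L\setminus(-\rho,\rho)$ is $1+O(1/\rho)$, uniformly in $L$. The transport of $B_L$ across $[-\rho,\rho]$ tends to that of $B$. Let $L\to\infty$, and then $\rho\to\infty$. ∎

### 4.1. Reduction to imaginary parameters

For $S_\pm$, both sides of (4) are holomorphic on the convex domain of all $(a,h)\in\mathbb C^{n+1}$ satisfying (2). A holomorphic function on this domain that vanishes at its purely imaginary points vanishes identically. So we may assume that
$$a_1,\dots,a_n,\ h\in\mathrm i\mathbb R.$$

### 4.2. The flat connection

Define linear forms on $\mathbb C^2$ and operators on $V\otimes\mathbb C^n\otimes\mathbb C^n$ as follows.

| $r$ | $\ell_r$ | $A_r$ | $T_r$ | $D_r$ |
|---|---|---|---|---|
| 1 | $z_1$ | $A^{(1)}$ | $T^{(1)}$ | $D^{(1)}$ |
| 2 | $z_2$ | $A^{(2)}$ | $T^{(2)}$ | $D^{(2)}$ |
| 3 | $z_1-z_2$ | $A^{(1)}$ | $-1\otimes P$ | $-\sum_i1\otimes E_{ii}\otimes E_{ii}$ |

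Each row gives a copy $F'=(A_r+hT_r/z)F$ of (5), the third being (10). All the $A_r$ and $D_r$ are diagonal in a weight basis. For $\{r,j,k\}=\{1,2,3\}$,
$$T_r\ \text{ commutes with }\ D_j+D_k\ \text{ and with }\ A_1z_1+A_2z_2-A_r\ell_r.\tag{11}$$
Indeed, for $r=1$ these operators are $\sum_iJ_i\otimes E_{ii}$ and $A_2z_2$. The case $r=2$ is symmetric. For $r=3$ they are $D_1+D_2$ and $(A_1+A_2)z_2$, which commute with the flip.

The commutation relations of $\mathfrak{gl}_n$ say that $[T_1,T_2]=[T_2,T_3]=[T_3,T_1]$. Consider the system
$$dY=\Big(A_1\,dz_1+A_2\,dz_2+h\sum_{r=1}^3T_r\frac{d\ell_r}{\ell_r}\Big)Y.\tag{12}$$
Its coefficient form is closed. By (11), the commutator of its two components is
$$h^2\,[T_1,T_2]\,\frac{\ell_3+\ell_2-\ell_1}{\ell_1\ell_2\ell_3}=0.$$
So (12) is flat.

We restrict (12) to the real plane on which
$$(\operatorname{Im}z_1,\operatorname{Im}z_2)=(2,1),\quad(1,-1),\quad\text{or}\quad(-1,-2),$$
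according as $(\varepsilon,\varepsilon')=(+,+)$, $(+,-)$ or $(-,-)$. On this plane $\ell_1,\ell_2,\ell_3$ have constant nonzero imaginary parts, of signs $\varepsilon,\varepsilon',+$. The plane is simply connected and meets no pole, so (12) has a fundamental solution $Y$ on all of it. Put
$$\Psi=G^{-1}Y,\qquad G=e^{A_1z_1+A_2z_2}\prod_{r=1}^3|\ell_r|^{hD_r}.$$

The parameters $a_i$ and $h$ are imaginary, and the eigenvalues of each $D_r$ differ by integers. Hence **conjugation by $G^{\pm1}$ is uniformly bounded on the plane.** The same holds for $G_r=e^{A_r\ell_r}|\ell_r|^{hD_r}$.

### 4.3. The rectangle

In the coordinates $(\operatorname{Re}z_1,\operatorname{Re}z_2)/L$, consider the two paths
$$(-3,-2)\xrightarrow{\ 2\ }(-3,2)\xrightarrow{\ 1\ }(1,2)\xrightarrow{\ 3\ }(3,2),$$
$$(-3,-2)\xrightarrow{\ 3\ }(-1,-2)\xrightarrow{\ 1\ }(3,-2)\xrightarrow{\ 2\ }(3,2).$$
Together they form the boundary of a rectangle. A segment labelled $r$ crosses the line $\operatorname{Re}\ell_r=0$ and stays far from the other two such lines. More precisely, on this segment:

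- only one coordinate $z_m$ moves;
- the parameter $s=\operatorname{Re}\ell_r$ satisfies $dz_m/ds=1$ and increases through an interval $I_L$ with $[-L,L]\subseteq I_L\subseteq[-3L,3L]$;
- $|\ell_j|\ge L$ for both $j\ne r$.

**Claim.** *As $L\to\infty$, the transport of $\Psi$ along a segment labelled $1$, $2$ or $3$ tends to $S_\varepsilon^{(1)}$, $S_{\varepsilon'}^{(2)}$ or $R$, respectively.*

The two paths have the same endpoints, so their total transports are equal for every $L$. The Claim therefore gives
$$R\,S_\varepsilon^{(1)}S_{\varepsilon'}^{(2)}=S_{\varepsilon'}^{(2)}S_\varepsilon^{(1)}R,$$
which is part (a) of the theorem.

*Proof of the Claim.* Fix a segment, with label $r$, and let a prime denote $d/ds$. Put $p_j=\ell_j'/\ell_j$. Then $G'G^{-1}=A_m+h\sum_jD_j\operatorname{Re}p_j$, so $\Psi'=B_L\Psi$ with
$$B_L=h\sum_{j=1}^3\big(p_j\,G^{-1}T_jG-D_j\operatorname{Re}p_j\big).\tag{13}$$
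We check the hypotheses of Lemma 3.

*The bounds.* For every $j$ we have $|\ell_j|\ge|s|/3$, while $\operatorname{Im}\ell_j$ and $\ell_j'\in\{0,\pm1\}$ are constant. So, uniformly in $L$,
$$p_j=O(|s|^{-1}),\qquad p_j'=O(s^{-2}),\qquad\operatorname{Im}p_j=O(s^{-2}).$$
Moreover $p_j=0$ unless $j\in\{m,3\}$. For these two values of $j$, the operator $T_j-D_j$ is off-diagonal in the $m$-th copy of $\mathbb C^n$. As the $a_i$ are distinct, $h(T_j-D_j)=[X_j,A_m]$ for a constant matrix $X_j$. Put
$$Q_L=\sum_{j\in\{m,3\}}p_j\,G^{-1}X_jG.$$
Both $B_L$ and $Q_L$ are $O(|s|^{-1})$. Since $G'G^{-1}=A_m+O(|s|^{-1})$,
$$Q_L'=\sum_{j\in\{m,3\}}p_j\,G^{-1}[X_j,A_m]G+O(s^{-2})=B_L+O(s^{-2}).$$

*The limit of $B_L$.* Let $s$ stay in a bounded set. The terms of (13) with $j\ne r$ are $O(1/L)$. For $\{r,j,k\}=\{1,2,3\}$, write
$$G=G_r\cdot|\ell_j/\ell_k|^{hD_j}\cdot\Big(e^{A_1z_1+A_2z_2-A_r\ell_r}\,|\ell_k|^{h(D_j+D_k)}\Big).$$
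The last factor commutes with $T_r$ by (11). The middle factor tends to $1$, because $\big||\ell_j|-|\ell_k|\big|\le|\ell_r|$ is bounded and $|\ell_k|\ge L$. Hence, uniformly on bounded sets,
$$B_L\to B=h\big(p_r\,G_r^{-1}T_rG_r-D_r\operatorname{Re}p_r\big).$$

*The transport of $B$.* Let $F_{\rm in}$, $F_{\rm out}$ and $S_\pm$ now refer to the $r$-th copy of (5), where $\pm$ is the sign of $\operatorname{Im}\ell_r$. The equation with coefficient $B$ has the fundamental solution
$$G_r^{-1}F_{\rm in}(\ell_r)=G_r^{-1}F_{\rm out}(\ell_r)\,S_\pm.$$
As $s\to+\infty$,
$$G_r^{-1}F_{\rm out}(\ell_r)=\big(G_r^{-1}H(\ell_r)G_r\big)\,(\ell_r/|\ell_r|)^{hD_r}\to1.$$
Likewise $G_r^{-1}F_{\rm in}(\ell_r)\to1$ as $s\to-\infty$. So the transport of $B$ across $[-\rho,\rho]$ tends to $S_\pm$. This matrix is $S^{(1)}_\varepsilon$ for $r=1$ and $S^{(2)}_{\varepsilon'}$ for $r=2$. For $r=3$ it is $R$, by Lemma 2.

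Lemma 3 now gives the Claim. ∎

## 5. The Drinfeld–Jimbo relations

Let $h\notin\mathbb Z$, so that $\kappa\ne0$. Write $x=S_\varepsilon$ and $y=S_{\varepsilon'}$. The coefficient of $E_{ij}\otimes E_{kl}$ in (4) gives
$$q^{\delta_{ik}}x_{ij}y_{kl}-q^{\delta_{jl}}y_{kl}x_{ij}=\kappa\big(\mathbf 1_{l<j}\,y_{kj}x_{il}-\mathbf 1_{i<k}\,x_{kj}y_{il}\big).\tag{14}$$
We call this the relation with indices $(i,j,k,l)$.

**(R1).** By (9), $K_i=q^{e_{ii}}$. So (R1) follows from (6).

**(R2).** Take $x=S_+$, $y=S_-$ and indices $(i,i+1,m+1,m)$. We have $x_{i,i+1}=-\kappa K_i^{-1}e_i$ and $y_{m+1,m}=\kappa f_mK_m$. By (R1), the left side of (14) is
$$-\kappa^2q^{\delta_{i,m+1}}K_i^{-1}[e_i,f_m]K_m.$$
By (9), the right side is $0$ for $m\ne i$, and $\kappa(K_{i+1}K_i^{-1}-K_{i+1}^{-1}K_i)$ for $m=i$. This proves (R2).

**(R3).** When $x=y$, the system (14) is invariant under $x_{ij}\mapsto x_{ji}$, as one sees by reversing the order of the four indices. So we may take $x=y$ to be either $S_+$ or the transpose of $S_-$. In both cases $x$ is upper triangular, and
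$$x_{kk}^{-1}x_{ij}x_{kk}=q^{\delta_{ki}-\delta_{kj}}x_{ij}.$$
Put $b_{ij}=x_{ii}^{-1}x_{ij}$. Then $b_{i,i+1}$ is $-\kappa e_i$ in the first case and $q\kappa f_i$ in the second. It suffices to prove (R3) for the $b_{i,i+1}$.

For $m>i+1$, the indices $(i,i+1,m,m+1)$ give $[b_{i,i+1},b_{m,m+1}]=0$.

Now let $j=i+1$ and $k=i+2$, and put $\alpha=b_{ij}$, $\beta=b_{jk}$, $\gamma=-\kappa b_{ik}$. The indices $(i,j,j,k)$, $(i,j,i,k)$ and $(j,k,i,k)$ give
$$\gamma=q^{-1}\alpha\beta-\beta\alpha,\qquad q\alpha\gamma=\gamma\alpha,\qquad\beta\gamma=q\gamma\beta.$$
Substituting the first identity into the other two yields
$$\alpha^2\beta-(q+q^{-1})\alpha\beta\alpha+\beta\alpha^2=0,\qquad\beta^2\alpha-(q+q^{-1})\beta\alpha\beta+\alpha\beta^2=0.$$
This proves (R3) and completes the proof of the theorem. ∎
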